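\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tE}{\mathbb{E}}
\newcommand{\tF}{\mathbb{F}}
\newcommand{\tH}{\mathbb{H}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\lk}{lk}

\title{On normal subgroups of type $FP_\infty$ in Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\Sigma$-invariants only govern subgroups that contain the derived subgroup. We study arbitrary normal subgroups $N$ of type $FP_\infty$ in an Artin group $A$ satisfying the $K(\pi,1)$-conjecture. We prove that either $A/N$ contains a non-abelian free group, or $N$ has finite index in $NA'$ and is therefore detected by the $\Sigma$-invariants. For the types $\tE_6,\tE_7,\tE_8,\tH_3,\tH_4$ we determine all normal subgroups of type $FP_\infty$: they are central, or have finite index in $A$ or in $A'$. Every other irreducible spherical Artin group of rank at least three has further ones. We also show that, for almost every labelling of a connected graph with a cycle, each non-trivial finitely presented normal subgroup has finite index.
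\end{abstract}

\noindent\emph{2020 Mathematics subject classification.} Primary 20F36, 20J06; Secondary 20F65, 57M07.\\
\emph{Keywords.} Artin groups, normal subgroups, finiteness properties, $\Sigma$-invariants.

\section{Introduction}

Let $\Gamma$ be a finite simple graph with vertex set $S$, in which each edge $e$ carries an integer $l(e)\geq2$. The \textbf{Artin group} $A=A_\Gamma$ is generated by $S$. It has one relation $sts\cdots=tst\cdots$, with $l(e)$ letters on each side, for every edge $e=\{s,t\}$. Adding the relations $s^2=1$ gives the \textbf{Coxeter group} $W$. A subset $X\subseteq S$ generates subgroups $A_X$ and $W_X$, and it is \textbf{spherical} if $W_X$ is finite. It is \textbf{irreducible} if it is non-empty and is not the union of two disjoint non-empty parts in which every vertex of one is joined to every vertex of the other by an edge labelled $2$.

The $K(\pi,1)$-conjecture asserts that the Salvetti complex of $A$ is aspherical. Among other cases, it holds for spherical groups \cite{Deligne} and for two-dimensional groups and groups of FC-type \cite{CD}. A proof for all Artin groups has been announced in \cite{OpenAI}. We keep it as a hypothesis where it is needed.

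By a theorem of Bieri and Renz \cite{BR}, a subgroup containing $A'$ is of type $FP_n$ exactly when the classes of all non-zero characters vanishing on it lie in $\Sigma^n(A,\Z)$. Escart\'in-Ferrer and Mart\'inez-P\'erez \cite{EM} gave a sufficient condition for membership in these invariants and extended the homological part of the Bestvina--Brady theorem \cite{BB} to Artin groups. They also computed the invariants of the irreducible spherical, irreducible affine and triangle groups. This raises the question of how much of the normal subgroup structure such computations capture. Are there normal subgroups with good finiteness properties that do not come from characters?

Answers are known for some groups that split as amalgams. Casals-Ruiz and Lopez de Gamiz Zearra \cite{CL} proved that the quotient of a right-angled Artin group by a finitely generated full normal subgroup is virtually abelian. Lopez de Gamiz Zearra and Mart\'inez-P\'erez \cite{LM} obtained a similar result for groups that split over a free abelian standard parabolic subgroup, which covers the coherent case. These results need only finite generation, but they do not apply when $\Gamma$ is complete. Our first theorem assumes type $FP_\infty$ and allows any graph. Call a normal subgroup $N$ \textbf{almost coabelian} if it has finite index in $NA'$.

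\begin{theorem}\label{thm:A}
Let $A$ be an Artin group satisfying the $K(\pi,1)$-conjecture and let $N$ be a normal subgroup of type $FP_\infty$. The following are equivalent.
\begin{enumerate}
\item $N$ is almost coabelian.
\item $A/N$ contains no non-abelian free group.
\end{enumerate}
If $S$ is irreducible and $N\neq1$, they are also equivalent to:
\begin{enumerate}
\item[3.] $N\cap A_e\not\leq Z(A_e)$ for every edge $e$ with $l(e)\geq3$.
\end{enumerate}
\end{theorem}

In particular, the $\Sigma$-invariants account for all normal subgroups of type $FP_\infty$ with solvable, amenable or torsion quotient.

\begin{corollary}\label{cor}
Let $A$ satisfy the $K(\pi,1)$-conjecture and let $N$ be a normal subgroup.
\begin{enumerate}
\item Suppose that $A/N$ contains no non-abelian free group. Then $N$ is of type $FP_\infty$ if and only if it is almost coabelian and $[\chi]\in\Sigma^\infty(A,\Z)$ for all $\chi\neq0$ with $\chi(N)=0$.
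\item Suppose that $S$ is irreducible and that every $s\in S$ has finite order in $A/N$. Then $N$ is of type $FP_\infty$ if and only if it has finite index.
\end{enumerate}
\end{corollary}

For irreducible spherical groups we determine exactly when no hypothesis on the quotient is needed.

\begin{theorem}\label{thm:B}
Let $A$ be an irreducible spherical Artin group of rank $n\geq2$.
\begin{enumerate}
\item If $n=2$, or if $A$ has type $\tE_6,\tE_7,\tE_8,\tH_3$ or $\tH_4$, then every normal subgroup of type $FP_{n-1}$ is central or almost coabelian.
\item If $n\geq3$ and $A$ has type $\tA_n,\tB_n,\tD_n$ or $\tF_4$, then $A$ has a non-central normal subgroup of type $F_\infty$ that is not almost coabelian.
\end{enumerate}
\end{theorem}

In types $\tE$ and $\tH$ we have $A/A'\cong\Z$, and $A'$ is of type $F_\infty$ \cite{EM}. The normal subgroups of type $FP_\infty$ of these five groups are therefore precisely the central subgroups and the normal subgroups that have finite index in $A$ or in $A'$. For $\tH_3$ this is also the list of all finitely presented normal subgroups.

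Recall that $A$ is \textbf{two-dimensional} if its spherical subsets have at most two elements.

\begin{theorem}\label{thm:C}
Let $A_\Gamma$ be irreducible and two-dimensional, where $\Gamma$ is connected, has at least three vertices and has first Betti number $\beta$. Suppose that every label other than $2$ has a prime factor greater than $2\beta+2$. Then every non-trivial finitely presented normal subgroup is almost coabelian. If $\beta>0$, it has finite index.
\end{theorem}

For a fixed connected graph with at least three vertices, the labellings that satisfy these hypotheses have density one. We do not classify the normal subgroups that violate condition 3 of Theorem \ref{thm:A} in a general Artin group.

Section \ref{sec:pre} fixes notation. Section \ref{sec:flats} proves the main tool: the images in $A/N$ of certain abelian subgroups have finite index in their centralizers. We deduce Theorem \ref{thm:A} in Section \ref{sec:A}. In Section \ref{sec:rel} we use a lantern relation to obtain linear equations that $N$ must satisfy. Section \ref{sec:app} shows that these equations are inconsistent in types $\tE$ and $\tH$, and contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

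\section{Preliminaries}\label{sec:pre}

\subsection{Parabolic subgroups and twists}

The group $A_X$ is the Artin group of the subgraph induced by $X$, and $A_X\cap A_Y=A_{X\cap Y}$ \cite{vdL}. These subgroups are called \textbf{standard} and their conjugates \textbf{parabolic}. Every subset is the union of its irreducible \textbf{components}, which commute with each other.

The Salvetti complex has one cell of dimension $|X|$ for each spherical $X$, and the faces of this cell correspond to subsets of $X$. So a group satisfying the $K(\pi,1)$-conjecture is torsion-free and has a finite classifying space.

For spherical $X$, let $\Delta_X$ be the Garside element. If $X$ is also irreducible, we call $z_X=\Delta_X^2\in Z(A_X)$ the \textbf{twist} of $X$, and $gz_Xg^{-1}$ the twist of $gA_Xg^{-1}$. The centre of $A_X$ is then infinite cyclic. It meets trivially the kernel of the length homomorphism $\ell:A\to\Z$, which sends every generator to $1$.

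Let $e=\{s,t\}$ have label $m\geq3$. The group $A_e/Z(A_e)$ is $\Z/2*\Z/m$ for odd $m$ and $\Z*\Z/(m/2)$ for even $m$, and $st$ generates the second factor. Each of its non-trivial normal subgroups contains an element of infinite order.

Let $R$ be the set of reflections of $W$, on which $W$ acts by conjugation. The assignment $s\mapsto(s,s)$ defines a homomorphism
$$\lambda:A\longrightarrow\Z[R]\rtimes W,\qquad\text{with}\qquad \lambda(z_X)=\Big(2\sum_{r\in R\cap W_X}r,\ 1\Big).$$

We need two facts about the case where $S$ is spherical.
\begin{itemize}
\item If $W_X$ and $W_Y$ are conjugate in $W$, then $gXg^{-1}=Y$ for some $g\in A$ \cite{Paris}.
\item Let $X,Y$ be irreducible. Non-zero powers of $z_X$ and $z_Y$ commute only if one of $X,Y$ contains the other, or $X$ and $Y$ are disjoint and commute \cite[Theorem 2.2 and Lemma 4.6]{CGGW}.
\end{itemize}

\subsection{Nested sets}

Let $T$ be spherical. A family of irreducible subsets of $T$ is \textbf{nested} if any two members are either comparable, or disjoint and commuting. A maximal nested set has $|T|$ members.

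For a nested set $P$, put $Z_P=\langle z_X\mid X\in P\rangle$. This group is abelian. Each irreducible $W_X$ has a reflection that lies in no smaller standard parabolic subgroup, so the elements $\lambda(z_X)$ are linearly independent. Hence $Z_P\cong\Z^{|P|}$ and $\lambda$ is injective on $Z_P$.

Let $P$ be maximal and suppose that $X\in P$ is not a component of $T$. Let $Y$ be the smallest member of $P$ that properly contains $X$. There is a unique $t\in Y$ that lies in no member of $P$ properly contained in $Y$. Define $s\in X$ in the same way. Then $X$ is the component of $Y\setminus\{t\}$ containing $s$. Let $X'$ be the component of $Y\setminus\{s\}$ containing $t$.

Replacing $X$ by $X'$ gives another maximal nested set. We call this move the \textbf{exchange} $(Y;s,t)$. Both nested sets contain the components of $Y\setminus\{s,t\}$. Every triple $(Y;s,t)$ with $Y$ irreducible and $s\neq t$ in $Y$ occurs as an exchange. Any two maximal nested sets are joined by exchanges, since they are the vertices of a graph associahedron \cite{CarrDev}.

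\section{Flats and normal subgroups}\label{sec:flats}

In this section and the next, $A$ satisfies the $K(\pi,1)$-conjecture and $N$ is a normal subgroup of type $FP_\infty$. We put $Q=A/N$, and a bar denotes the image in $Q$.

\begin{definition}
A \textbf{flat} is a free abelian subgroup of rank $|T|$ of $A_T$, where $T$ is a maximal spherical subset of $S$.
\end{definition}

For instance, $Z_P$ is a flat whenever $P$ is a maximal nested set of such a $T$. The cohomology of $A$ with group ring coefficients was computed by Davis and Okun \cite{DO}. We only need the following.

\begin{lemma}\label{lem:res}
If $B$ is a flat of rank $k$, then the restriction $H^k(A,\Q A)\to H^k(B,\Q A)$ is non-zero.
\end{lemma}
\begin{proof}
Let $B\leq A_T$. The cell of $T$ is the only $k$-cell of the Salvetti complex of $A_T$, and it is not a face of any other cell of the Salvetti complex of $A$. Every cochain supported on it is therefore a cocycle. So $H^k(A,\Q A)\to H^k(A_T,\Q A)$ is onto.

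Choose a free $\Q A_T$-module $F$ that maps onto $\mathrm{Coind}_B^{A_T}\Q$. Since $\operatorname{cd}A_T\leq k$, the induced map
$$H^k(A_T,F)\longrightarrow H^k(A_T,\mathrm{Coind}_B^{A_T}\Q)\cong H^k(B,\Q)\neq0$$
is onto. It factors through $H^k(B,F)$, so restriction from $A_T$ to $B$ is non-zero with coefficients in $F$. The cohomology of both groups commutes with direct sums. Hence the same holds for every non-zero free $\Q A_T$-module, and in particular for $\Q A$.
\end{proof}

The next argument adapts Bieri's treatment of normal subgroups of maximal cohomological dimension \cite[Section 8]{Bieri}. Lemma \ref{lem:res} allows us to work in degrees below $\operatorname{cd}A$.

\begin{proposition}\label{prop:key}
Let $B$ be a flat.
\begin{itemize}
\item[i)] Every finite index subgroup of $\ov B$ has finite index in its centralizer in $Q$.
\item[ii)] If $N\neq1$, then $N\cap B\neq1$.
\end{itemize}
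\end{proposition}
\begin{proof}
Let $k$ be the rank of $B$. Let $C$ have finite index in $\ov B$, and let $H\leq A$ be its preimage. Then $H$ is of type $FP_\infty$ and contains a flat of rank $k$. By Lemma \ref{lem:res}, the image of $H^k(A,\Q A)$ in
$$H^k(H,\Q A)=\bigoplus_{Hg\in H\backslash A}H^k(H,\Q[Hg])$$
is non-zero. This image is fixed pointwise by the normalizer $N_A(H)$, while $N_A(H)/H$ permutes the summands freely. An element of a direct sum has finite support, so $N_A(H)/H$ is finite. This proves i).

For ii), suppose that $N\cap B=1$ and take $H=N\rtimes B$. The same decomposition, over the cosets of $N$, shows that each $H^j(N,\Q A)$ is a free $\Q B$-module. The cohomology of $B$ with free coefficients is concentrated in degree $k$. So the Lyndon--Hochschild--Serre spectral sequence gives
$$H^k(H,\Q A)=H^k\big(B,H^0(N,\Q A)\big).$$
Since $A$ is torsion-free, $N$ is infinite and $H^0(N,\Q A)=0$. This contradicts the first paragraph.
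\end{proof}

\begin{lemma}\label{lem:core}
If $S$ is irreducible and $N\neq1$, then $N\not\leq A_X$ for every $X\subsetneq S$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:key} ii), $N$ contains an element $b\neq1$ of some $Z_P$. Write $\lambda(b)=(v,1)$ and choose a reflection $r$ in the support of $v$. Suppose that $N\leq A_X$. Applying $\lambda$ to the conjugates of $b$ shows that all conjugates of $r$ lie in $W_X$. Their roots span a proper invariant subspace of the reflection representation. As $S$ is irreducible, such a subspace lies in the radical of the Tits form \cite[Section 6.3]{Humphreys}. But the radical contains no root.
\end{proof}

\section{Quotients without free subgroups}\label{sec:A}

We use Schur's theorem: if the centre of a group has finite index, then its derived subgroup is finite.

\begin{lemma}\label{lem:edge}
Let $e$ be an edge with $l(e)\geq3$. If $N\cap A_e\not\leq Z(A_e)$, then the centre of $\ov{A_e}$ has finite index.
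\end{lemma}
\begin{proof}
Choose $x\in N\cap A_e$ of infinite order modulo $Z(A_e)$. Take $s\in e$, a maximal spherical set $T\supseteq e$, and a maximal nested set $P$ of $T$ that contains $e$ and $\{s\}$. Remove the member $\{s\}$ from $P$ and call the result $\tau$.

Then $Z_\tau$ centralizes $A_e$, so it meets $\langle x\rangle$ trivially. Thus $Z_\tau\times\langle x\rangle$ is a flat, and its image is $\ov{Z_\tau}$. By Proposition \ref{prop:key} i), the central subgroup $\ov{Z_\tau}\cap\ov{A_e}$ has finite index in $\ov{A_e}$.
\end{proof}

\begin{proposition}\label{prop:local}
Assume condition 3 of Theorem \ref{thm:A}. Then there is an $m>0$ with the following properties.
\begin{itemize}
\item[i)] $\ov s^{\,m}$ commutes with $\ov t$ whenever $\{s,t\}$ is an edge.
\item[ii)] $\langle\ov s^{\,m}\mid s\in Y\rangle$ has finite index in $\ov{A_Y}$ for every irreducible spherical $Y$.
\end{itemize}
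\end{proposition}
\begin{proof}
Lemma \ref{lem:edge} gives an $m$ satisfying i). For ii) it suffices to show that $\ov{A_Y}$ has finite derived subgroup. We use induction on $|Y|$, the case $|Y|=1$ being trivial.

Choose a flat $Z_P$ with $Y\in P$, and let $X\in P$. If $X$ is not a proper subset of $Y$, then $z_X$ centralizes $A_Y$. If $X\subsetneq Y$, then by induction a non-zero power of $\ov{z_X}$ lies in $\langle\ov s^{\,m}\mid s\in X\rangle$. Since $Y$ is a clique, this power centralizes $\ov{A_Y}$ by i).

So $\ov{A_Y}$ centralizes a finite index subgroup of $\ov{Z_P}$. By Proposition \ref{prop:key} i), the centre of $\ov{A_Y}$ has finite index, and Schur's theorem applies.
\end{proof}

Non-adjacent vertices are handled by an action on a tree, as in \cite{CL,LM}.

\begin{proof}(Theorem \ref{thm:A})
Clearly 1 implies 2. Condition 2 always implies 3, since otherwise some $\ov{A_e}$ maps onto $A_e/Z(A_e)$. It remains to prove 1, assuming either condition 2, or condition 3 with $S$ irreducible and $N\neq1$. Take $m$ as in Proposition \ref{prop:local}.

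We claim that each $\ov s^{\,m}$ has a centralizer of finite index in $Q$. It is central if $s$ is adjacent to all other vertices. Otherwise there is a splitting
$$A=A_{\{s\}\cup\lk(s)}*_{A_{\lk(s)}}A_{S\setminus\{s\}},$$
where $\lk(s)$ is the set of neighbours of $s$. The edge group has infinite index in both factors.

Suppose that $N$ fixes a point of the Bass--Serre tree. Being normal, it then acts trivially, so $N\leq A_{\lk(s)}$. In this case $Q$ is an amalgam whose edge group has infinite index in both factors, and so it contains a non-abelian free group. This contradicts condition 2 under the first assumption, and Lemma \ref{lem:core} under the second.

Hence the finitely generated group $N$ has a unique minimal subtree, on which it acts cocompactly. By normality this is the whole tree. So $\ov{A_{\lk(s)}}$ has finite index in $Q$. It centralizes $\ov s^{\,m}$, which proves the claim.

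Now let $Z_P$ be a flat. By the claim and Proposition \ref{prop:local} ii), some finite index subgroup of $\ov{Z_P}$ has a centralizer of finite index in $Q$. By Proposition \ref{prop:key} i), $\ov{Z_P}$ itself has finite index in $Q$. Each $s\in S$ centralizes such a flat, namely any one with $\{s\}\in P$. Therefore $Z(Q)$ has finite index, and $Q'=NA'/N$ is finite.
\end{proof}

\begin{proof}(Corollary \ref{cor})
Type $FP_\infty$ is a commensurability invariant, so part 1 follows from Theorem \ref{thm:A} and \cite{BR}. In part 2, $N$ contains a non-zero power of every generator, so $N\neq1$ and condition 3 holds. If $N$ is of type $FP_\infty$, then both $Q'$ and $Q/Q'$ are finite. The converse is clear.
\end{proof}

\section{Relations among twists}\label{sec:rel}

In this section $S$ is irreducible and spherical, and $N$ is a normal subgroup of type $FP_\infty$. Let $z_1,\dots,z_r$ be commuting twists. An equation $\sum a_iz_i=0$ with $a_i\in\Q$ is a \textbf{relation} if $\prod z_i^{ja_i}\in N$ for some $j>0$ that makes the exponents integral. It \textbf{involves} $z_i$ if $a_i\neq0$. Conjugates of relations are relations. A relation \textbf{on} a nested set is a relation among the twists of its members.

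\subsection{Dead exchanges}

\begin{lemma}\label{lem:exchange}
Suppose that an exchange replaces $X$ by $X'$ in a maximal nested set $P$. The following are equivalent.
\begin{itemize}
\item[a)] Some relation on $P$ involves $z_X$.
\item[b)] Some non-zero powers of $\ov{z_X}$ and $\ov{z_{X'}}$ commute.
\end{itemize}
In particular, an exchange preserves the dimension of the space of relations.
\end{lemma}
\begin{proof}
Put $\tau=P\setminus\{X\}$. If a) holds, then $\ov{Z_\tau}$ has finite index in $\ov{Z_P}$, and hence in its centralizer. So it contains non-zero powers of both $\ov{z_X}$ and $\ov{z_{X'}}$.

If b) holds, then $d=[z_X^i,z_{X'}^j]\in N$ for some $i,j\neq0$. The sets $X,X'$ are incomparable and their union is irreducible, so $d\neq1$. The element $d$ centralizes $Z_\tau$ and lies in $\ker\lambda$. Thus $Z_\tau\times\langle d\rangle$ is a flat with image $\ov{Z_\tau}$. By Proposition \ref{prop:key} i), this image contains a non-zero power of $\ov{z_X}$, which gives a).

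The last assertion holds because b) is symmetric in $X$ and $X'$.
\end{proof}

Condition b) depends only on the triple $(Y;s,t)$, and not on the rest of $P$.

\begin{definition}
An exchange is \textbf{dead} if it satisfies the conditions of Lemma \ref{lem:exchange}. An irreducible set $Y$ is \textbf{faithful} if no exchange $(Y';s,t)$ with $Y'\subseteq Y$ is dead.
\end{definition}

Faithfulness passes to irreducible subsets and depends only on the conjugacy class of $W_Y$. By Lemma \ref{lem:edge}, an edge $e$ with $l(e)\geq3$ is faithful exactly when $N\cap A_e\leq Z(A_e)$. If $Y$ is faithful, then no relation on a nested set containing $Y$ involves the twist of a proper subset of $Y$.

When studying a set $Y$, we fix a maximal nested set of $S$ containing $Y$. Its members that are not proper subsets of $Y$ are called \textbf{outer}. The outer twists include $z_Y$ and centralize $A_Y$. We write $\equiv$ for a relation in which the outer twists have been omitted. Such congruences are preserved by conjugation in $A_Y$.

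\begin{lemma}\label{lem:cong}
Suppose that $Y$ is not faithful and that all components of $Y\setminus\{t\}$ are faithful. Then the twists of these components satisfy a non-trivial congruence.
\end{lemma}
\begin{proof}
Consider the maximal nested sets with the given outer members. One of them has a relation that involves a proper subset of $Y$. Its space of relations is thus larger than the space of relations among the outer twists. By Lemma \ref{lem:exchange}, the same is true of all of them. Choose one that contains the components of $Y\setminus\{t\}$. No relation on it involves a proper subset of one of these components.
\end{proof}

\subsection{The lantern relation}

Let $Y$ be irreducible, put $U=Y\setminus\{s,t\}$, and let $U_1,\dots,U_q$ be the components of $U$. Let $W_1,\dots,W_m$ be the parabolic subgroups of $W_Y$ of rank $|Y|-1$ that contain $W_U$. Each $W_j$ has exactly one irreducible factor that is not a factor of $W_U$, which we call its \textbf{new} factor. Let $k_i$ be the number of new factors that contain $W_{U_i}$. In type $\tA$, the following is the classical lantern relation.

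\begin{lemma}\label{lem:lantern}
There are parabolic subgroups $A_U\leq L_j\leq A_Y$ with images $W_j$ such that each pair $(L_j,A_U)$ is conjugate in $A_Y$ to a standard pair, and such that the twists $c_j$ of their new factors, suitably ordered, satisfy
$$c_1\cdots c_m=z_Y\prod_i z_{U_i}^{\,k_i-1}.$$
\end{lemma}
\begin{proof}
Let $M_Y$ be the complement of the mirrors in the complexified reflection representation of $W_Y$, so that $A_Y=\pi_1(M_Y/W_Y)$ \cite{Brieskorn}. The parabolic subgroups are the local fundamental groups along intersections of mirrors. For such a subgroup $L$, the element $\Delta_L^2$ is represented by the rotation $e^{i\theta}$ in the directions normal to the intersection.

The fixed space of $W_U$ is a plane. The mirrors that do not contain it meet it in the $m$ lines fixed by the groups $W_j$. Let $M^U$ be the complement of these lines. For a small positive function $\varepsilon$, the formula $(x,y)\mapsto x+\varepsilon y$ maps $M^U\times M_U$ into $M_Y$.

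The group $\pi_1(M^U)$ has meridians $\mu_1,\dots,\mu_m$ whose product is the loop $e^{i\theta}x$. Rotating $y$ gives $\Delta_U^2$, and rotating both $x$ and $y$ gives $z_Y$. Hence $\mu_1\cdots\mu_m=z_Y\Delta_U^{-2}$.

The path defining $\mu_j$ leads to a general point of the $j$-th line. It determines a local group $L_j\geq A_U$, and the same argument gives $\mu_j=\Delta_{L_j}^2\Delta_U^{-2}$. An element of $W_Y$ moves the line and the plane to the spans of faces of the fundamental chamber, so $(L_j,A_U)$ is conjugate to a standard pair. Finally, $\mu_j$ equals $c_j$ divided by the twists of those $U_i$ that lie in the new factor. These twists commute with all the $c_j$, and the formula follows.
\end{proof}

Suppose now that $(Y;s,t)$ is dead. Take $P$ and $\tau$ as in Lemma \ref{lem:exchange}, with the fixed outer members. The group $C=\ov{Z_\tau}$ has finite index in its centralizer, which contains every $\ov{c_j}$. The transfer gives a homomorphism from this centralizer to $C\otimes\Q$ that extends the natural map on $C$. In $C\otimes\Q$ we therefore have
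\begin{equation}\label{eq:lantern}
c_1+\dots+c_m=z_Y+\sum_i(k_i-1)z_{U_i}.
\end{equation}
Any relation expressing some $c_j$ in terms of the $z_{U_i}$ and the outer twists may be substituted in this equation.

\begin{lemma}\label{lem:crit}
If $U$ is irreducible and all the $L_j$ are irreducible and faithful, then $Y$ is faithful.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{lem:cong} gives $c_j\equiv0$ for all $j$. It also gives $z_{Y\setminus\{t\}}\equiv0$, so $(Y;s,t)$ is dead. Then (\ref{eq:lantern}) reads $(m-1)z_U\equiv0$, where $m\geq2$. This is impossible, because $U$ is a proper subset of the faithful set $Y\setminus\{t\}$.
\end{proof}

\subsection{Subsets of type $\tA$}

If $Y$ has type $\tA_k$, we view $A_Y$ as the braid group on $k+1$ strands. For a block $I$ of consecutive strands, $z_I$ denotes the full twist on $I$. It is trivial when $|I|=1$.

\begin{lemma}\label{lem:fold}
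Let $Y$ have type $\tA_k$ with $k\geq3$. Suppose that $Y$ is not faithful but its proper irreducible subsets are. Whenever the strands are divided into two blocks $I$ and $J$, there is a relation
$$z_J-z_I=\Big(1-\frac{2|I|}{k+1}\Big)z_Y.$$
\end{lemma}
\begin{proof}
If $2\leq|I|\leq k-1$, then $I$ is properly contained in a faithful block, so $z_I\not\equiv0$. By Lemma \ref{lem:cong}, for $|I|=i\leq k-1$ there is therefore a congruence $z_J\equiv a_iz_I$, which for $i=1$ means $z_J\equiv0$. Configurations with the same $i$ are conjugate in $A_Y$, so $a_i$ depends only on $i$.

Divide the strands into three blocks $I_1,I_2,I_3$. The corresponding exchange is dead, because a relation involves $z_{I_1\cup I_2}$. Here $m=3$, and we number the $c_j$ so that $c_j$ twists the two blocks other than $I_j$. Equation (\ref{eq:lantern}) becomes
\begin{equation}\label{eq:three}
\sum_{j=1}^3(c_j-z_{I_j})=z_Y.
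\end{equation}
Thus $\sum_j(a_{|I_j|}-1)z_{I_j}\equiv0$. Each $I_j$ is properly contained in one of the faithful blocks $I_1\cup I_2$ and $I_2\cup I_3$. Hence $a_i=1$ for $2\leq i\leq k-1$.

It follows that, for $1\leq i=|I|\leq k$, the difference $d_i=z_J-z_I$ lies in the rational span of the images of the outer twists, and depends only on $i$. We have $d_{k+1-i}=-d_i$. So (\ref{eq:three}) gives $d_i+d_j-d_{i+j}=z_Y$ whenever $i+j\leq k$. Therefore $d_i=z_Y+iw$ for some $w$, and $d_1+d_k=0$ yields $w=-2z_Y/(k+1)$.
\end{proof}

\begin{corollary}\label{cor:path}
Suppose that all edges labelled $3$ are faithful. Then a set of type $\tA_k$ that is contained in a set of type $\tA_{k+1}$ is faithful.
\end{corollary}
\begin{proof}
We use induction on $k$, the cases $k\leq2$ being clear. Let $Y=\{s_1,\dots,s_k\}$ lie in the path $s_1,\dots,s_{k+1}$, and suppose that $Y$ is not faithful. Lemma \ref{lem:fold} with $|I|=1$ gives
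$$z_{\{s_1,\dots,s_{k-1}\}}=\tfrac{k-1}{k+1}\,z_Y.$$
So a non-zero power of $\ov{z_Y}$ commutes with $\ov{s_{k+1}}$. With $|I|=2$, the lemma expresses $z_{\{s_k\}}$ in terms of $z_{\{s_1,\dots,s_{k-2}\}}$ and $z_Y$. So a non-zero power of $\ov{s_k}$ also commutes with $\ov{s_{k+1}}$. Then the edge $\{s_k,s_{k+1}\}$ is not faithful, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Artin groups of types $\tE$ and $\tH$}

We need the groups $W_j$ in the cases listed below, where $\tD_3=\tA_3$. The exceptional rows can be read from \cite[Appendix C]{OT}. Each reflection of $W_Y$ outside $W_U$ lies in exactly one $W_j$, and the last column records this count as a check.
$$
\begin{array}{c|c|l|l}
Y&U&\text{the groups }W_j\text{ (multiplicities in brackets)}&\text{reflections outside }W_U\\ \hline
\tD_k&\tA_{k-2}&\tA_{k-1}\,[2],\ \tD_{k-1}\,[1]&2(k-1)+\binom{k-1}{2}\\
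\tE_6&\tD_4&\tD_5\,[3]&24=3\cdot8\\
\tE_7&\tA_5\subset\tE_6&\tA_6\,[2],\ \tD_6\,[1],\ \tE_6\,[1]&48=12+15+21\\
\tE_8&\tD_6&\tD_7\,[2],\ \tE_7\,[2]&90=24+66\\
\tH_3&\tA_1&\tI_2(5)\,[2],\ \tA_2\,[2],\ \tA_1^2\,[2]&14=8+4+2\\
\tH_4&\tI_2(5)&\tH_3\,[5],\ \tI_2(5)\tA_1\,[5]&55=50+5\\
\tH_4&\tA_2&\tH_3\,[3],\ \tA_3\,[6],\ \tA_2\tA_1\,[3]&57=36+18+3\\
\tH_4&\tA_1^2&\tH_3\,[2],\ \tA_3\,[2],\ \tI_2(5)\tA_1\,[4],\ \tA_2\tA_1\,[4]&58=26+8+16+8
\end{array}
$$
In the first row, $U$ is obtained by deleting the two leaves of the fork.

\begin{proposition}\label{prop:EH}
Let $S$ have type $\tE_6,\tE_7,\tE_8,\tH_3$ or $\tH_4$, and let $N$ be normal of type $FP_\infty$. If some edge with label at least $3$ is faithful, then $S$ is faithful.
\end{proposition}
\begin{proof}
All labels other than $2$ are odd. Suppose that an edge $e=\{s,t\}$ of the Dynkin diagram is not faithful. Then $s$ and $t$ are conjugate in $A_e$, so by Lemma \ref{lem:edge} we have $\ov s^{\,j}=\ov t^{\,j}$ for some $j>0$. If $\{t,u\}$ is another edge of the diagram, then $u$ commutes with $s$, so $\{t,u\}$ is not faithful either. The diagram is connected, so our hypothesis implies that all its edges are faithful.

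\smallskip
\emph{Type $\tE$.} We use the classification of parabolic subgroups up to conjugacy \cite[Appendix A]{GP}. There is a single class of each of the types $\tA_3$, $\tA_4$ and $\tA_2^2$. In $\tE_8$ this is also true of $\tA_5$ and $\tA_6$.

By Corollary \ref{cor:path}, the sets of types $\tA_3$ and $\tA_4$ are faithful. Lemma \ref{lem:crit} and the table then show, in turn, that those of types $\tD_4$, $\tD_5$ and $\tE_6$ are faithful.

If a set of type $\tA_5$ were not faithful, Lemma \ref{lem:fold} with $|I|=3$ would equate the twists of the two components of a set of type $\tA_2^2$. That set is conjugate into the faithful set $\tE_6$, so this cannot happen. Hence all sets of type $\tA_5$ are faithful, and by Lemma \ref{lem:crit} so is $\tD_6$.

Suppose that $Y=\tE_7$ is not faithful, and take $U=\tA_5\subset\tE_6$. By Lemma \ref{lem:crit}, its subset of type $\tA_6$ is not faithful. So Lemma \ref{lem:fold} gives $c_j=\frac75z_U$ for the two groups $L_j$ of this type. By Lemma \ref{lem:cong}, the exchange is dead and the other two $c_j$ are congruent to $0$. Equation (\ref{eq:lantern}) becomes $\frac{14}5z_U\equiv3z_U$. Thus $z_U\equiv0$, contrary to the faithfulness of $\tE_6$. Hence $\tE_7$ is faithful.

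If $S=\tE_8$, then the sets of type $\tA_6$ are faithful by Corollary \ref{cor:path}. Lemma \ref{lem:crit} applies first to $\tD_7$ and then to $\tE_8$.

\smallskip
\emph{Type $\tH$.} Number the generators $s_1,s_2,\dots$ along the diagram, with label $5$ on $\{s_1,s_2\}$, and write $z_i=s_i^2$. Since the edges are faithful, $z_i\not\equiv0$ in what follows.

Suppose that $Y=\{s_1,s_2,s_3\}$ is not faithful. By Lemma \ref{lem:cong}, the twists of its two edges are congruent to $0$, and $z_3\equiv az_1$ for some non-zero $a\in\Q$. Take $U=\{s_1\}$.

The two groups $W_j$ of type $\tA_1^2$ come from the two mirrors orthogonal to that of $s_1$. These three mirrors are mutually orthogonal. The group $W_Y$ permutes them cyclically, and none of its elements interchanges two of them. So one of the two pairs $(L_j,A_U)$ is conjugate to $(A_{\{s_1,s_3\}},\langle s_1\rangle)$ and the other to $(A_{\{s_1,s_3\}},\langle s_3\rangle)$. Equation (\ref{eq:lantern}) gives
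$$a+a^{-1}=3,$$
which has no rational solution. Hence $\tH_3$ is faithful.

Now let $S=\tH_4$. If $\{s_2,s_3,s_4\}$ were not faithful, Lemma \ref{lem:fold} would give $z_2=z_4$. Then a non-zero power of $\ov{s_2}$ would commute with $\ov{s_1}$, which is excluded. So all proper irreducible subsets of $S$ are faithful.

Suppose that $S$ is not. By Lemma \ref{lem:cong}, the twists of types $\tH_3$ and $\tA_3$ are congruent to $0$. Edge twists are not, so the same lemma gives
$$z_4\equiv b\,z_{\{s_1,s_2\}},\qquad z_1\equiv c\,z_{\{s_3,s_4\}}$$
for some $b,c\in\Q$. Choose the sets $U$ in the last three rows of the table inside $\{s_1,s_2,s_3\}$, so that the three exchanges are dead. For the first two of these rows, (\ref{eq:lantern}) gives $5b=4$ and $3c=8$.

For $U=\{s_1,s_3\}$, each side of (\ref{eq:lantern}) is congruent to a combination of $z_1$ and $z_3$. These two twists satisfy no non-trivial congruence, because $\tH_3$ is faithful. The coefficients on the left add up to $4/b+4/c=13/2$. Those on the right add up to $k_1+k_2-2=14$. This contradiction shows that $S$ is faithful.
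\end{proof}

\begin{proof}(Theorem \ref{thm:B}, part 1)
Let $N$ be non-central, normal and of type $FP_{n-1}$. The group $N_1=N\langle z_S\rangle$ either equals $N\times\langle z_S\rangle$ or contains $N$ with finite index. Put $N_0=N_1\cap\ker\ell$. Then $N_0\times\langle z_S\rangle$ has finite index in $N_1$. So $N_0$ is of type $FP_{n-1}$ and has cohomological dimension at most $n-1$. It follows that $N_0$, $N_1$ and $N$ are of type $FP_\infty$. If $n=2$, condition 3 of Theorem \ref{thm:A} holds and we are done.

In the other cases, $N_0$ contains $[N,A]\neq1$ and meets $\langle z_S\rangle$ trivially. By Proposition \ref{prop:key} ii), $N_0$ has a relation on a nested set that involves a proper subset of $S$. So $S$ is not faithful for $N_0$, and by Proposition \ref{prop:EH} no edge $e$ with $l(e)\geq3$ is faithful. Hence $[N_0\cap A_e,A_e]\neq1$. This group lies in $N\cap A_e\cap\ker\ell$, so it is not central in $A_e$. Thus $N$ satisfies condition 3 of Theorem \ref{thm:A}.
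\end{proof}

\subsection{Artin groups of types $\tA$, $\tB$, $\tD$ and $\tF_4$}

\begin{proof}(Theorem \ref{thm:B}, part 2)
The first three families are classical. In type $\tA_n$, the group $A/Z(A)$ is the stabilizer of one puncture in the mapping class group of a sphere with $n+2$ punctures. Forgetting that puncture gives a map onto the mapping class group of a sphere with $n+1\geq4$ punctures. Its kernel is free of rank $n$, and we take the preimage of this kernel in $A$. In types $\tB_n$ and $\tD_n$, the group $A$ is a semidirect product of a free group, of rank $n$ or $n-1$ respectively, by the braid group on $n$ strands \cite{CP}.

In type $\tF_4$, let $M\subset\mathbb{P}^3$ be the complement of the planes
$$x_i=0,\qquad x_i=\pm x_j,\qquad x_1\pm x_2\pm x_3\pm x_4=0.$$
It is aspherical, and the pure Artin group is $\Z\times\pi_1(M)$. Consider the quartics
$$(x_1^2-x_2^2)(x_3^2-x_4^2),\qquad(x_1^2-x_3^2)(x_4^2-x_2^2),\qquad(x_1^2-x_4^2)(x_2^2-x_3^2).$$
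They add up to zero. They are the products over the three orthogonal frames of long roots, so $W$ permutes them up to a common sign. Hence the cross-ratio of $x_1^2,\dots,x_4^2$ is a map $f:M\to\Omega=\C\setminus\{0,1\}$ that is equivariant for a homomorphism from $W$ to the symmetric group $\mathfrak S_3$. It induces a homomorphism
$$A\longrightarrow\pi_1^{\mathrm{orb}}(\Omega/\mathfrak S_3)=PSL_2(\Z),$$
whose kernel $N$ contains $\Z\times\ker f_*$ with finite index. We show that, up to finite coverings, $f$ is a fibre bundle.

Setting $t_i=x_i^2$ makes $M$ a finite covering of a space $K$. Its points are the $[t_1:\dots:t_4]$ with distinct non-zero coordinates for which no sum $\sum\pm\sqrt{t_i}$ vanishes. Let $E_\omega\to\mathbb{P}^1$, for $\omega\in\Omega$, be the Legendre family of elliptic curves, and put
$$\mathcal Y=\{(\omega,p,r)\mid p,r\in E_\omega\text{ and }2p,\ 2r,\ r\pm p,\ r\pm3p\text{ are non-zero}\}.$$
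Given $(\omega,p,r)$ with $2p,2r,r\pm p\neq0$, choose a coordinate $t$ on $\mathbb{P}^1$ with its zero below $r$ and its pole below $p$. Then $E_\omega$ has an equation $y^2=\prod(t-t_i)$. We claim that some sum $\sum\pm\sqrt{t_i}$ vanishes if and only if $r=\pm3p$.

Both conditions are equivalent to an identity
$$\prod(t-t_i)=g(t)^2-ct,\qquad g\text{ monic quadratic},\quad c\neq0.$$
For the first, put $t=v^2$ and note that the roots of $g(v^2)-\sqrt c\,v$ add up to zero. For the second, the identity says that one of the functions $g(t)\pm y$ has divisor $(\pm r)+(p)-2(-p)$, and any function with such a divisor has this form up to a scalar. This proves the claim. So $\mathcal Y$ is also a finite covering of $K$, compatibly with the maps to $\Omega$.

The family $E_\omega$ is locally trivial as a family of topological groups, so $\mathcal Y\to\Omega$ is a fibre bundle. Its fibre is a connected quasi-projective variety, and so has the homotopy type of a finite complex. The fibre is aspherical because $\mathcal Y$ and $\Omega$ are, and its fundamental group maps onto $\pi_1(E_\omega^2)=\Z^4$. This fundamental group is commensurable with $\ker f_*$. Hence $N$ is non-central and of type $F_\infty$, and $A/N$ has finite index in $PSL_2(\Z)$.
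\end{proof}

\subsection{Two-dimensional Artin groups}

We use the following results of Bieri \cite[Section 8]{Bieri}. Let $G$ be finitely presented of cohomological dimension $2$, and let $N\neq1$ be a finitely presented normal subgroup of infinite index. Then $N$ is free and $G/N$ is virtually free. In the next proof $\chi$ denotes the Euler characteristic.

\begin{proof}(Theorem \ref{thm:C})
The Salvetti complex is aspherical and two-dimensional \cite{CD}. So $\chi(A)=\beta$, and any finitely presented normal subgroup $N\neq1$ is of type $FP_\infty$.

Suppose that $N$ is not almost coabelian. By Theorem \ref{thm:A}, $N\cap A_e\leq Z(A_e)$ for some edge $e=\{s,t\}$ with $l(e)\geq3$. In particular $N$ has infinite index, so $N$ is free and $Q=A/N$ is virtually free.

The set $e$ is maximal spherical, so $N\cap A_e\neq1$ by Proposition \ref{prop:key} ii). Thus $\ov{st}$ has finite order. Moreover $N$ is not cyclic, since otherwise $N\cap A_e$ would be normal in $A$, contrary to Lemma \ref{lem:core}.

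Let $Q$ act minimally and without inversions on a tree, with finite stabilizers and finite quotient. The stabilizer $G_v\leq A$ of a vertex $v$ is torsion-free and contains $N$ with finite index. So it is free of rank at least $2$. Let $d_v\geq2$ be the valence of $v$. Summing over the orbits of vertices, we get
$$\beta=\chi(A)=\sum_v-\chi(G_v)\Big(\frac{d_v}2-1\Big).$$
Hence $d_v\leq2\beta+2$ for all $v$.

Let $p>2\beta+2$ be a prime dividing $l(e)$. It is odd, so it divides the order of $st$ in $A_e/Z(A_e)$. Some power $y$ of $\ov{st}$ therefore has $p$-power order and non-trivial image in $A_e/Z(A_e)$. The element $y$ fixes a vertex. Since $p$ exceeds all the valences, $y$ fixes the whole tree, and so it lies in a finite normal subgroup of $Q$. But $A_e/Z(A_e)$ has no non-trivial finite normal subgroup. This contradiction shows that $N$ is almost coabelian.

Finally, if $Q$ is infinite, then a finite index subgroup of $A$ is an extension of $N$ by $\Z^r$ with $r\geq1$. This forces $\beta=\chi(A)=0$.
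\end{proof}

\end{document}
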